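\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\X}{\mathbb{X}}
\newcommand{\ex}{\mathbb{E}}
\newcommand{\pr}{\mathbb{P}}
\newcommand{\ep}{\varepsilon}
\newcommand{\meas}{\operatorname{meas}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\begin{document}

\title{The maximum and the sign of long character sums}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bober, Goldmakher, Granville and Koukoulopoulos showed that the normalized maximum of a character sum modulo a large prime has a limiting distribution, and conjectured that its distribution function is continuous. We prove this conjecture, in the stronger form that the limit law is absolutely continuous. We also show that the corresponding law for Legendre symbols has no atoms. We then turn to Montgomery's question of how often the partial sums of the Legendre symbol modulo a prime $p\equiv 3\pmod 4$ are positive. We show that the proportion is at least $1/3$ when $p\not\equiv 7\pmod{24}$, which is best possible, and exceeds $2/7$ for the remaining primes. The previous lower bound was about $1/50$.
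\end{abstract}

\subjclass[2020]{Primary 11L40; Secondary 11K65, 11N64}

\maketitle

\section{Introduction}

Let $\chi$ be a primitive Dirichlet character modulo $q>1$, and put
$$
S_\chi(x):=\sum_{n\le x}\chi(n),\qquad M(\chi):=\max_{x\le q}|S_\chi(x)|.
$$
Two classical questions about these sums are how large they become and, when $\chi$ is real and odd, how often they are positive. In this paper we settle a conjecture on the first question, and obtain sharp bounds for the second.

Both questions are approached through P\'olya's Fourier expansion (see \cite[Chapter 9]{MV}). For $qt\notin\mathbb Z$ it reads
\begin{equation}\label{eq:Polya}
S_\chi(qt)=\frac{\tau(\chi)}{2\pi i}\sum_{n\neq 0}\overline{\chi}(n)\frac{1-e(-nt)}{n},
\end{equation}
where $e(t):=e^{2\pi it}$, $\tau(\chi)$ is the Gauss sum, and the terms $n$ and $-n$ are taken together. This pairing produces the kernel
$$
\kappa_+(t):=\sin (2\pi t)\ \text{ if $\chi$ is even},\qquad \kappa_-(t):=1-\cos (2\pi t)\ \text{ if $\chi$ is odd}.
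$$
To model the coefficients, let $(\X_\ell)_{\ell\text{ prime}}$ be independent random variables, and extend $\X$ to a completely multiplicative function on $\mathbb N$. We call $\X$ \emph{Steinhaus} if each $\X_\ell$ is uniform on the unit circle, and \emph{Rademacher} if each $\X_\ell$ is uniform on $\{-1,1\}$. The series
$$
F_\pm(t):=\sum_{n\ge1}\frac{\X_n\kappa_\pm(nt)}{n}
$$
almost surely converge uniformly (see Lemma \ref{lem:conv}), and we set $M_\pm:=\max_t|F_\pm(t)|$.

For a prime $q$, let $\Phi_q(u)$ be the proportion of characters modulo $q$ with $M(\chi)>e^\gamma u\sqrt q/\pi$. Bober, Goldmakher, Granville and Koukoulopoulos \cite[Theorem 1.4]{BGGK} proved that, as $q\to\infty$, $\Phi_q(u)$ tends to
$$
\Phi(u):=\tfrac12\pr(M_+>e^\gamma u)+\tfrac12\pr(M_->e^\gamma u)\qquad(\X\text{ Steinhaus})
$$
at every point of continuity of $\Phi$. Immediately after that theorem, they conjectured that $\Phi$ is continuous. Hussain \cite{Hu} later obtained a limit law for the whole path of the character sum, and Hussain and Lamzouri \cite{HL} did the same for Legendre symbols, with $\X$ Rademacher. The tail of $\Phi$ was estimated in \cite{BGGK}, and its logarithm was recently determined asymptotically by Dong, Wang, Zhang and Zhao \cite{DWZZ}. These results do not exclude atoms. Our first theorem does.

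\begin{thm}\label{thm:max}
\begin{enumerate}
\item If $\X$ is Steinhaus, then the laws of $M_+$ and $M_-$ are absolutely continuous with respect to Lebesgue measure. In particular, $\Phi$ is continuous.
\item If $\X$ is Rademacher, then the laws of $M_+$ and $M_-$ have no atoms.
\end{enumerate}
\end{thm}

Write $\chi_p$ for the Legendre symbol modulo an odd prime $p$. Let $\Psi_Q(u)$ be the proportion of primes $p\in[Q,2Q]$ with $M(\chi_p)>e^\gamma u\sqrt p/\pi$, and define $\Psi$ in the same way as $\Phi$, with $\X$ Rademacher.

\begin{cor}\label{cor:unif}
We have $\sup_{u}|\Phi_q(u)-\Phi(u)|\to0$ as $q\to\infty$ through the primes, and $\sup_u|\Psi_Q(u)-\Psi(u)|\to 0$ as $Q\to\infty$.
\end{cor}

We now turn to signs. For an odd real primitive character $\chi$ modulo $q$, let
$$
\lambda(\chi):=\frac1q\,\#\{0\le j<q:\ S_\chi(j)>0\},
$$
and write $\lambda(p):=\lambda(\chi_p)$ when $p\equiv3\pmod 4$. In 1974, Montgomery \cite{Mo} asked how small $\lambda(p)$ can be. He proved that $\lambda(p)>1/50$ for all such $p$, and that $\lambda(p)<1/3+\ep$ infinitely often. As reported in \cite{La}, Mehkari \cite{Me} improved the constant $1/50$ slightly, and found numerical evidence that $1/3$ is the correct value. Lamzouri \cite{La} showed that each of the inequalities $\lambda(p)<1/3+\ep$ and $\lambda(p)>1-\ep$ holds for a positive proportion of primes. We prove the following lower bounds.

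\begin{thm}\label{thm:pos}
Let $\chi$ be an odd real primitive character. Then $\lambda(\chi)\ge 1/3$, except possibly when $\chi(2)=1$ and $\chi(3)=-1$, in which case $\lambda(\chi)>2/7$. In particular, for every prime $p\equiv 3\pmod 4$,
$$
\lambda(p)\ge\frac13\quad\text{if } p\not\equiv7\pmod{24},\qquad\qquad \lambda(p)>\frac27\quad\text{if } p\equiv7\pmod{24}.
$$
\end{thm}

The bound $1/3$ is attained at $p=3$. The next result shows that it is also sharp for large primes, and completes the answer to Montgomery's question in the class $3$ modulo $8$.

\begin{thm}\label{thm:limit}
The set of limit points of $\lambda(p)$, as $p\to\infty$ with $p\equiv3\pmod 8$, is exactly $[1/3,1]$. Moreover, if $I\subset(1/3,1)$ is a non-empty open interval, then for all large $Q$ a proportion $\gg_I1$ of the primes in $[Q,2Q]$ satisfy $p\equiv 3\pmod 8$ and $\lambda(p)\in I$.
\end{thm}

\begin{rem}
For $p\equiv7\pmod{24}$ we do not reach the bound $1/3$. Montgomery's problem therefore remains open in this one class, and the infimum of $\lambda(p)$ over all $p\equiv3\pmod 4$ is only shown to lie in $[2/7,1/3]$. Remark \ref{rem:seven} describes the difficulty.
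\end{rem}

All the proofs use the way in which a single prime enters a Fourier series with multiplicative coefficients. For Theorem \ref{thm:max} we use large primes. We show in Section \ref{s:series} that changing $\X_\ell$ perturbs $F_\pm(t)$ by essentially a multiple of $F_\pm(\ell t)/\ell$. If the maximum did not respond to these perturbations, then the values $\X_\ell$ would be aligned with the numbers $F_\pm(\ell\alpha)$, where $\alpha$ is a point of maximum. We rule this out in Section \ref{s:max}, using a bound for sums over primes that is uniform in $\alpha$. For Theorem \ref{thm:pos} we use small primes. In Section \ref{s:pos} we combine the relations that come from $2$ and $3$ with an explicit second moment argument. Theorem \ref{thm:limit} is proved in Section \ref{s:limit}.

\begin{rem}
Deducing absolute continuity from the non-vanishing of a gradient is a standard device in Malliavin calculus; see Bouleau and Hirsch \cite{BH}. The work here lies in verifying the non-vanishing at a point that depends on all of the variables, and in finding a substitute for it in the discrete case. The distribution relation in Lemma \ref{lem:dist} is classical, and the quadratic minorants of Section \ref{s:pos} are weighted forms of the one behind Cantelli's inequality.
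\end{rem}

We shall use the following form of the theorem of Hussain and Lamzouri.

\begin{thm}[{\cite[Theorem 1.1 and the remarks following it]{HL}}]\label{thm:HL}
Let $\X$ be Rademacher. Choose $p$ uniformly among the primes in $[Q,2Q]$ with $p\equiv\pm1\pmod 4$. As $Q\to\infty$, the piecewise linear interpolation of $t\mapsto \pi S_{\chi_p}(pt)/\sqrt p$ converges in law in $C([0,1])$ to $F_\pm$.
\end{thm}

\section{Properties of the random Fourier series}\label{s:series}

In this section and the next, we fix a sign and write $\kappa$, $F$ and $M$ for $\kappa_\pm$, $F_\pm$ and $M_\pm$. The letter $\ell$ always denotes a prime.

\subsection{Uniform convergence}
The almost sure continuity of $F$ is proved in \cite{Hu} and \cite{HL}. We also need series supported on the primes, so we give a short argument that covers both.

\begin{lem}\label{lem:conv}
Let $\X$ be Steinhaus or Rademacher, and let $(c_n)$ be a fixed sequence with $|c_n|\le1$. Then almost surely $\sum_{n\ge1}c_n\X_ne(nt)/n$ converges uniformly for $t\in\mathbb R$.
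\end{lem}

\begin{proof}
Let $D_N(t):=\sum_{N<n\le 2N}c_n\X_ne(nt)/n$. In both models, $\ex(\X_{n_1}\X_{n_2}\overline{\X_{n_3}\X_{n_4}})$ vanishes unless $n_1n_2n_3n_4$ is a square. Hence, with $d_4$ the four-fold divisor function,
$$
\ex|D_N(t)|^4\le N^{-4}\sum_{m\le 4N^2}d_4(m^2)\ll_\ep N^{-2+\ep}.
$$
By Bernstein's inequality, $|D_N|\ge\|D_N\|_\infty/2$ on an interval of length $\gg1/N$. Thus $\|D_N\|_\infty^4\ll N\int_0^1|D_N|^4$, and so $\ex\|D_N\|_\infty^4\ll_\ep N^{-1+\ep}$. Every partial sum of $D_N$ has sup norm $\ll\|D_N\|_\infty\log 2N$, by the usual bound for the Dirichlet kernel. The lemma follows, since $\sum_{j\ge0}(j+1)\|D_{2^j}\|_\infty$ has finite expectation.
\end{proof}

We call a realization of $\X$ \emph{regular} if the series for $F$ converges uniformly and
\begin{equation}\label{eq:regular}
\sup_{x,t}\Big|\sum_{\ell\le x}\frac{\X_\ell^k\,e(\ell t)}{\ell}\Big|<\infty,
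\end{equation}
where $k=2$ in the Steinhaus case and $k=1$ in the Rademacher case. The square of a Steinhaus function is again Steinhaus, so Lemma \ref{lem:conv} shows that $\X$ is almost surely regular. For a regular realization, $F$ is continuous. It has a non-zero Fourier coefficient at frequency $1$, so $M>0$.

\subsection{Changing the value at one prime}

\begin{lem}\label{lem:change}
Let $\X$ be regular and let $|z|=1$ (with $z=\pm1$ in the Rademacher case). The realization obtained by replacing $\X_\ell$ with $z$ is regular. Its series $F_z$ satisfies
\begin{equation}\label{eq:change}
F_z(t)=F(t)+\frac{z-\X_\ell}{\ell}F(\ell t)+O\Big(\frac{|z-\X_\ell|\,M}{\ell^2}\Big),
\end{equation}
with an absolute implied constant. In the Steinhaus case, $F_{e^{i\theta}}(t)$ is differentiable in $\theta$, and $\|F_{e^{i\theta}}\|_\infty$ is a Lipschitz function of $\theta$.
\end{lem}

\begin{proof}
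The subseries of $F$ over the integers not divisible by $\ell$ equals
$$
A(t):=F(t)-\frac{\X_\ell}{\ell}F(\ell t).
$$
It converges uniformly and does not involve $\X_\ell$. Sorting the integers by the exact power of $\ell$ that divides them, we see that the series for $F_z$ converges uniformly, and that
$$
F_z(t)=\sum_{j\ge0}\Big(\frac z\ell\Big)^jA(\ell^jt).
$$
This gives the last assertion. It also gives regularity, since \eqref{eq:regular} is unaffected by changing one term.

Next, $F_z(t)=A(t)+(z/\ell)F_z(\ell t)$. Therefore $\Delta:=F_z-F$ satisfies
$$
\Delta(t)=\frac{z-\X_\ell}{\ell}F(\ell t)+\frac z\ell\Delta(\ell t).
$$
It follows that $\|\Delta\|_\infty\le|z-\X_\ell|M/(\ell-1)$. Inserting this bound in the last term yields \eqref{eq:change}.
\end{proof}

\subsection{Two sums over primes}

\begin{lem}\label{lem:primes}
Let $G$ be a continuous $1$-periodic function and let $\alpha\in\mathbb R$.
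\begin{enumerate}
\item If $\X$ is regular and $k$ is as in \eqref{eq:regular}, then $\sum_{\ell\le x}\X_\ell^kG(\ell\alpha)/\ell=o(\log\log x)$ as $x\to\infty$.
\item If $G\ge0$ and $G(\alpha)>0$, then $\sum_{\ell\le x}G(\ell\alpha)/\ell\gg_{G,\alpha}\log\log x$ for all large $x$.
\end{enumerate}
\end{lem}

\begin{proof}
For (1), choose a trigonometric polynomial $P$ with $\|G-P\|_\infty\le\ep$. The sum with $P$ in place of $G$ is bounded, by \eqref{eq:regular}. The contribution of $G-P$ is at most $\ep(\log\log x+O(1))$.

For (2), suppose first that $\alpha=a/b$ is rational. Then $G(\ell\alpha)=G(\alpha)$ for all $\ell\equiv1\pmod b$, and we apply Mertens' theorem in this progression. If $\alpha$ is irrational, then the numbers $\ell\alpha$ are equidistributed modulo $1$, by Vinogradov's theorem (see \cite[Chapter 21]{IK}). By partial summation, the sum is then asymptotic to $(\int_0^1G)\log\log x$, and $\int_0^1G>0$.
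\end{proof}

Lemma \ref{lem:primes} is a statement about each individual regular realization. We may therefore apply it with a function $G$ and a point $\alpha$ that depend on $\X$.

\section{Proof of the continuity of the limiting distributions}\label{s:max}

\subsection{The Steinhaus case}
Write $\X_\ell=e^{i\theta_\ell}$. The main step is the following deterministic statement.

\begin{pro}\label{pro:gradient}
There is no regular realization at which the partial derivative $\partial M/\partial\theta_\ell$ exists and vanishes for every prime $\ell$.
\end{pro}

\begin{proof}
Suppose that $\X$ is such a realization, and fix $\alpha$ with $|F(\alpha)|=M$. For a given $\ell$, the function
$$
\theta\longmapsto\|F_{e^{i\theta}}\|_\infty^2-|F_{e^{i\theta}}(\alpha)|^2
$$
is non-negative and vanishes at $\theta_\ell$. Both of its terms are differentiable there, and the first has derivative zero. Hence so does the second. By \eqref{eq:change}, the derivative of $F_{e^{i\theta}}(\alpha)$ at $\theta_\ell$ is $i\X_\ell F(\ell\alpha)/\ell+O(M/\ell^2)$. Putting
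$$
w_\ell:=\X_\ell F(\ell\alpha)\overline{F(\alpha)},
$$
we deduce that $\im w_\ell\ll M^2/\ell$. Consequently
$$
|w_\ell|^2=\re (w_\ell^2)+2(\im w_\ell)^2=\re(w_\ell^2)+O(M^4/\ell^2).
$$
Dividing by $M^2\ell$ and summing over $\ell\le x$, we obtain
$$
\sum_{\ell\le x}\frac{|F(\ell\alpha)|^2}{\ell}\le\Big|\sum_{\ell\le x}\frac{\X_\ell^2F(\ell\alpha)^2}{\ell}\Big|+O(M^2).
$$
By Lemma \ref{lem:primes}, the left side is $\gg\log\log x$, while the right side is $o(\log\log x)$. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:max}\,(1)]
Let $E\subset\mathbb R$ be a Borel set of Lebesgue measure zero. A Lipschitz function $\phi$ on an interval is differentiable almost everywhere, and the area formula gives
$$
\int_{\phi^{-1}(E)}|\phi'(\theta)|\,d\theta=\int_E\#\phi^{-1}(\{y\})\,dy=0.
$$
Thus $\phi'=0$ almost everywhere on $\phi^{-1}(E)$. By Lemma \ref{lem:change}, we may apply this to $M$ as a function of $\theta_\ell$, for almost every choice of the other variables. We then use Fubini's theorem and take an intersection over the countably many primes. This shows that, almost surely on the event $\{M\in E\}$, every derivative $\partial M/\partial\theta_\ell$ exists and vanishes. Since $\X$ is almost surely regular, Proposition \ref{pro:gradient} forces $\pr(M\in E)=0$.
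\end{proof}

\subsection{The Rademacher case}
Here there are no derivatives. Instead we use the fact that a fixed event is nearly invariant under a change of sign at one large prime.

\begin{proof}[Proof of Theorem \ref{thm:max}\,(2)]
Fix $c$, and let $\mathcal A$ be the set of regular realizations with $M=c$. Suppose that $\pr(\mathcal A)>0$. Let $\sigma_\ell$ be the measure-preserving involution that changes the sign of $\X_\ell$.

Given $\ep>0$, there is an event $\mathcal B$ depending on finitely many primes with $\pr(\mathcal A\triangle\mathcal B)<\ep$. For large $\ell$ we have $\sigma_\ell\mathcal B=\mathcal B$, and hence $\pr(\mathcal A\triangle\sigma_\ell\mathcal A)<2\ep$. Therefore $\pr(\mathcal A\triangle\sigma_\ell\mathcal A)\to0$, and the random variables
$$
Z_x:=\frac{\mathbf 1_{\X\in\mathcal A}}{\log\log x}\sum_{\ell\le x}\frac{\mathbf 1_{\sigma_\ell\X\notin\mathcal A}}{\ell}\qquad(x=3,4,\dots)
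$$
satisfy $\ex Z_x\to0$. By Fatou's lemma, there is a realization $\X\in\mathcal A$ with $\liminf Z_x=0$. We fix it, choose $\alpha$ with $|F(\alpha)|=M$, and put
$$
w_\ell:=\X_\ell F(\ell\alpha)F(\alpha).
$$
These numbers are real, and $|w_\ell|\le M^2$.

If $\sigma_\ell\X\in\mathcal A$, then changing the sign of $\X_\ell$ leaves the maximum equal to $M$. Thus $F(\alpha)F_{-\X_\ell}(\alpha)\le M^2=F(\alpha)^2$. By \eqref{eq:change}, this gives $w_\ell\ge-CM^2/\ell$ with an absolute constant $C$. Hence, for every prime $\ell$,
$$
|w_\ell|\le w_\ell+\frac{2CM^2}{\ell}+2M^2\,\mathbf 1_{\sigma_\ell\X\notin\mathcal A}.
$$
Dividing by $M\ell$ and summing over $\ell\le x$, we obtain
$$
\sum_{\ell\le x}\frac{|F(\ell\alpha)|}{\ell}\le\Big|\sum_{\ell\le x}\frac{\X_\ell F(\ell\alpha)}{\ell}\Big|+O(M)+2MZ_x\log\log x.
$$
Along a sequence on which $Z_x\to0$, this contradicts Lemma \ref{lem:primes}.
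\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:unif}]
The convergence in law holds by \cite[Theorem 1.4]{BGGK} in the first case. In the second, it follows on applying the sup norm in Theorem \ref{thm:HL}. Both limiting distribution functions are continuous by Theorem \ref{thm:max}, and distribution functions that converge weakly to a continuous distribution function converge uniformly.
\end{proof}

\section{Lower bounds for the proportion of positive sums}\label{s:pos}

For a completely multiplicative function $f:\mathbb N\to\{-1,0,1\}$, we define
$$
h_f(t):=\sum_{n\ge1}\frac{f(n)\cos (2\pi nt)}{n}\in L^2(\mathbb R/\mathbb Z),\qquad \nu(f):=\meas\{t\in\mathbb R/\mathbb Z:\ h_f(t)\le0\}.
$$
Inner products and norms are taken in $L^2(\mathbb R/\mathbb Z)$. Note that $h_f$ has mean zero, and that $\|h_f\|^2\le\pi^2/12$.

If $\chi$ is odd, real and primitive, then $\tau(\chi)=i\sqrt q$, and \eqref{eq:Polya} becomes
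\begin{equation}\label{eq:Sh}
S_\chi(qt)=\frac{\sqrt q}{\pi}\big(L(1,\chi)-h_\chi(t)\big)
\end{equation}
for almost all $t$. Since $L(1,\chi)>0$, we have $\lambda(\chi)\ge\nu(\chi)$. Moreover, a prime $p\equiv3\pmod 4$ satisfies $\chi_p(2)=1$ and $\chi_p(3)=-1$ exactly when $p\equiv 7\pmod{24}$. Theorem \ref{thm:pos} is therefore a consequence of the following proposition.

\begin{pro}\label{pro:nu}
We have $\nu(f)>2/7$ if $f(2)=1$ and $f(3)=-1$. In all other cases, $\nu(f)\ge1/3$.
\end{pro}

We write $h=h_f$, and divide the proof according to the values of $f(2)$ and $f(3)$.

\subsection{The cases $f(2)\ne1$ and $f(3)=0$}

\begin{lem}\label{lem:dist}
For every $m\ge2$ and almost all $t$,
\begin{equation}\label{eq:dist}
\sum_{j=0}^{m-1}h\Big(t+\frac jm\Big)=f(m)h(mt).
\end{equation}
Consequently, $\nu(f)\ge1/m$ if $f(m)=0$, and $\nu(f)\ge1/(m+1)$ if $f(m)=-1$.
\end{lem}

\begin{proof}
Summing over $j$ removes the frequencies not divisible by $m$ and multiplies the others by $m$. This gives \eqref{eq:dist}, by complete multiplicativity. If $f(m)=-1$, then \eqref{eq:dist} says that $m+1$ values of $h$ add up to zero, so one of them is non-positive. The maps $t\mapsto t+j/m$ and $t\mapsto mt$ preserve Lebesgue measure, whence $(m+1)\nu(f)\ge1$. If $f(m)=0$, the same argument applies with $m$ values.
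\end{proof}

Taking $m=2$ or $m=3$ proves Proposition \ref{pro:nu} when $f(2)\ne1$ or $f(3)=0$.

In the two remaining cases we compare $h$ with a piecewise linear function. For $0\le a<b\le1/2$, let $T_{a,b}$ be the even continuous $1$-periodic function that equals $1$ on $[0,a]$, vanishes on $[b,1/2]$, and is linear on $[a,b]$. For an even function $G$, write $\widehat G(n):=\int_0^1G(t)\cos(2\pi nt)\,dt$. Direct computation gives
\begin{equation}\label{eq:trap}
\widehat T_{a,b}(n)=\frac{\sin(\pi n(a+b))\sin(\pi n(b-a))}{\pi^2n^2(b-a)},\quad \|T_{a,b}\|^2=\frac{4a+2b}{3},\quad \|T_{a,b}'\|^2=\frac{2}{b-a}.
\end{equation}
For every real even $G\in L^2$ and every $s>0$, Parseval's identity gives
\begin{equation}\label{eq:L2}
\|sh-G\|^2\le\frac{\pi^2s^2}{12}-2s\langle h,G\rangle+\|G\|^2,\qquad \langle h,G\rangle=\sum_{n\ge1}\frac{f(n)\widehat G(n)}{n}.
\end{equation}

\subsection{The case $f(2)=f(3)=1$}
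Let $K:=T_{0,1/5}$, $G:=\frac72K-1$ and $s:=21/20$. Put $G_-:=\max(-G,0)$, so that $0\le G_-\le1$. Then
\begin{equation}\label{eq:minor1}
\mathbf 1_{h(t)\le0}\ge G_-(t)^2-(sh(t)-G(t))^2.
\end{equation}
Indeed, the right side is always at most $1$, and it is non-positive when $h(t)>0$.

The function $K$ vanishes on a set of measure $3/5$, and its values are uniformly distributed in $(0,1)$ on the complement. Hence
$$
\|G_-\|^2=\frac35+\frac25\cdot\frac2{21}=\frac{67}{105},\qquad \|G\|^2=\frac{49}{4}\cdot\frac2{15}-\frac75+1=\frac{37}{30}.
$$
By \eqref{eq:trap},
$$
\langle h,K\rangle=\frac5{\pi^2}\sum_{n\ge1}\frac{f(n)\sin^2(\pi n/5)}{n^3}.
$$
Here $f(n)=1$ for $n=1,2,3,4,6,8,9$, and the multiples of $5$ contribute nothing. Also $\sum_{n\ge11}n^{-3}\le\int_{21/2}^\infty x^{-3}dx=2/441$. The last sum is therefore at least
\begin{multline*}
\frac{5-\sqrt5}{8}\Big(1+\frac1{4^3}+\frac1{6^3}+\frac1{9^3}\Big)+\frac{5+\sqrt5}{8}\Big(\frac1{2^3}+\frac1{3^3}-\frac1{7^3}+\frac1{8^3}-\frac2{441}\Big)\\
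>0.4945>\frac{\pi^2}{20}.
\end{multline*}
Thus $\langle h,K\rangle>1/4$. Since $h$ has mean zero, it follows that $\langle h,G\rangle>7/8$. Integrating \eqref{eq:minor1} and using \eqref{eq:L2}, we conclude that
$$
\nu(f)\ge\frac{67}{105}-\frac{\pi^2s^2}{12}+\frac{7s}4-\frac{37}{30}>0.335>\frac13.
$$

\subsection{The case $f(2)=1$ and $f(3)=-1$}
By \eqref{eq:dist}, the four numbers
$$
h(t),\quad h(t+\tfrac13),\quad h(t-\tfrac13),\quad h(3t)
$$
add up to zero for almost all $t$. Let $N(t)$ count those among them that are non-positive. Then $N\ge1$ almost everywhere, $N$ has period $1/3$, and $\int_0^1N=4\nu(f)$. Define
$$
\mathcal E:=\big\{t\in[-\tfrac18,\tfrac18]:\ h(t+\tfrac13)\le0\text{ and }h(t-\tfrac13)\le0\big\}.
$$
We have $N\ge2$ on the three disjoint sets $\mathcal E$ and $\mathcal E\pm1/3$. Hence
\begin{equation}\label{eq:nuE}
4\nu(f)\ge1+3\meas\mathcal E,
\end{equation}
and it suffices to show that $\meas\mathcal E>1/21$.

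This time we take $s:=13/20$ and
$$
U:=T_{1/12,\,5/24},\qquad V:=T_{1/24,\,1/8},\qquad G(t):=\tfrac45U(t)-V(t-\tfrac13)-V(t+\tfrac13).
$$
The supports of the three terms of $G$ have disjoint interiors. By \eqref{eq:trap},
$$
\|V\|^2=\frac5{36},\qquad \|G\|^2=\frac4{25}+\frac5{18},\qquad \|G'\|^2=\frac{16}{25}\cdot16+48=58.24.
$$
For $|t|\le1/8$ we have $G(t\pm1/3)=-V(t)$, and
$$
\mathbf 1_{\mathcal E}(t)\ge V(t)^2-\big(sh(t+\tfrac13)+V(t)\big)^2-\big(sh(t-\tfrac13)+V(t)\big)^2.
$$
Indeed, the right side is at most $1$, and it is non-positive as soon as one of the two values of $h$ is positive. Integrating over $|t|\le1/8$ and using \eqref{eq:L2}, we find that
\begin{equation}\label{eq:measE}
\meas\mathcal E\ge\|V\|^2-\|sh-G\|^2\ge\frac{13}{10}\langle h,G\rangle-\frac{\pi^2s^2}{12}-\frac4{25}-\frac5{36}>\frac{13}{10}\langle h,G\rangle-0.6464.
\end{equation}

It remains to bound $\langle h,G\rangle$ from below. By \eqref{eq:trap} we have $\widehat G(n)=g_n/(\pi^2n^2)$, where
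$$
g_n:=\frac{32}5\sin\frac{7\pi n}{24}\,\sin\frac{\pi n}8-24\cos\frac{2\pi n}3\,\sin\frac{\pi n}6\,\sin\frac{\pi n}{12}.
$$
Thus $\pi^2\langle h,G\rangle=\sum_{n\ge1}f(n)g_n/n^3$. The first twelve values of $g_n$, to four decimal places, are listed below. An asterisk marks a value of $f$ that is not determined by our hypothesis.
$$
\begin{array}{c|cccccc}
n&1&2&3&4&5&6\\ \hline
g_n&3.4960&9.5674&-14.7078&5.8&-0.0667&-3.2\\
f(n)&1&1&-1&1&*&-1\\[6pt]
n&7&8&9&10&11&12\\ \hline
g_n&-5.4759&-9&14.7078&-6.3674&2.0466&6.4\\
f(n)&*&1&1&*&*&-1
\end{array}
$$
The eight terms with known $f(n)$ contribute more than $5.340$ to the sum. The other four contribute less than $0.025$ in absolute value.

For the tail, Parseval's identity applied to $G'$ gives
$$
\sum_{n\ge1}\frac{g_n^2}{n^2}=\frac{\pi^2}{8}\|G'\|^2<71.86,
$$
while the table gives $\sum_{n\le12}g_n^2/n^2>66.79$. Also $\sum_{n\ge13}n^{-4}\le\int_{25/2}^\infty x^{-4}dx<1/5859$. By the Cauchy--Schwarz inequality,
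$$
\sum_{n\ge13}\frac{|g_n|}{n^3}\le\Big(\frac{5.07}{5859}\Big)^{1/2}<0.030.
$$
Altogether $\pi^2\langle h,G\rangle>5.285$, so that $\langle h,G\rangle>0.535$. By \eqref{eq:measE}, we obtain $\meas\mathcal E>0.049>1/21$. Finally, \eqref{eq:nuE} gives
$$
\nu(f)>\frac14+\frac1{28}=\frac27.
$$
This completes the proof of Proposition \ref{pro:nu}, and hence of Theorem \ref{thm:pos}. \qed

\begin{rem}\label{rem:seven}
The last case contains the character $\chi_7$. On the seven intervals $(j/7,(j+1)/7)$, the function $\sqrt7\,h_{\chi_7}/\pi$ takes the values $1,0,-1,0,-1,0,1$. It is thus negative only on a set of measure $2/7$, and vanishes on a set of measure $3/7$. To prove that $\nu(f)\ge1/3$ for all $f$, one would have to control the sign of $h_f$ on this zero set when $f$ is close to $\chi_7$.
\end{rem}

\section{The limit points of $\lambda(p)$}\label{s:limit}

\begin{proof}[Proof of Theorem \ref{thm:limit}]
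In view of Theorem \ref{thm:pos}, it suffices to prove the second assertion. Let $f$ be the completely multiplicative function with $f(3)=1$ and $f(\ell)=\chi_3(\ell)$ for all primes $\ell\ne3$. Put $a:=L(1,\chi_3)=\pi/(3\sqrt3)$. By \eqref{eq:Sh}, the function $h_{\chi_3}$ equals $-2a$ on $(1/3,2/3)$, and equals $a$ almost everywhere else in $(0,1)$. Hence, for almost all $t$,
$$
h_f(t)=\sum_{k\ge0}\frac{h_{\chi_3}(3^kt)}{3^k}=a\Big(\frac32-3\sum_{k\ge0}\frac{b_k(t)}{3^k}\Big),
$$
where $b_k(t)=1$ if the fractional part of $3^kt$ lies in $[1/3,2/3)$, and $b_k(t)=0$ otherwise.

The $b_k$ are independent, and each equals $1$ with probability $1/3$. They are determined by the value of $h_f(t)$, so every level set of $h_f$ has measure zero. Therefore the function
$$
D(c):=\meas\{t:\ h_f(t)<c\}
$$
is continuous. Moreover, $h_f(t)<0$ exactly when $b_0(t)=1$. Thus $D(0)=1/3$, while $D(c)=1$ for $c>3a/2$. We may therefore fix $c>0$ with $D(c)\in I$.

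Let $\delta>0$, let $y\ge2$ be an integer, and suppose that $p\equiv3\pmod4$ satisfies
\begin{equation}\label{eq:cond}
\chi_p(n)=f(n)\ \text{ for all }n\le y,\qquad |L(1,\chi_p)-c|<\delta.
\end{equation}
Then $\chi_p(2)=-1$, so that $p\equiv3\pmod8$. By Parseval's identity,
$$
\big\|(L(1,\chi_p)-h_{\chi_p})-(c-h_f)\big\|\le\delta+\sqrt{2/y}.
$$
The function $c-h_f$ is non-zero almost everywhere. It now follows from \eqref{eq:Sh} and Chebyshev's inequality that $\lambda(p)\in I$, provided that $\delta$ is small enough and $y$ is large enough in terms of $I$. We fix such $\delta$ and $y$.

By \eqref{eq:Sh}, the function $t\mapsto\pi S_{\chi_p}(pt)/\sqrt p$ has mean $L(1,\chi_p)$, and its $n$-th Fourier coefficient is $-\chi_p(n)/(2n)$ for $n\ge1$. These are continuous functionals on $C([0,1])$, and linear interpolation changes them by $O(p^{-1/2})$. By Theorem \ref{thm:HL}, the vector $(L(1,\chi_p),\chi_p(1),\dots,\chi_p(y))$ therefore converges in law to $(L(1,\X),\X_1,\dots,\X_y)$, where $\X$ is Rademacher and, almost surely,
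$$
L(1,\X)=\sum_{n\ge1}\frac{\X_n}{n}=\prod_\ell\Big(1-\frac{\X_\ell}{\ell}\Big)^{-1}.
$$

Since $\sum1/\ell$ diverges and its terms tend to zero, for every large $z$ we can choose signs at the primes $y<\ell\le z$ so that, with $\X_\ell=f(\ell)$ for $\ell\le y$, the product over $\ell\le z$ is within $\delta/2$ of $c$. The product over $\ell>z$ is independent of these signs, and tends to $1$ in probability as $z\to\infty$. Hence the analogue of \eqref{eq:cond} for $\X$ has positive probability.

All the values $\chi_p(n)$ and $\X_n$ are integers, so \eqref{eq:cond} can be written as an open condition on the vector above. By the portmanteau theorem, it holds for a proportion $\gg_I1$ of the primes $p\equiv3\pmod4$ in $[Q,2Q]$, once $Q$ is large. This completes the proof.
\end{proof}

\end{document}
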